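\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}[1]{{\bf (#1)}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \emph{#1}\smallskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Exact simulation of a multidimensional skew diffusion]{On the exact simulation of a multidimensional skew diffusion with rough interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

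\begin{abstract}
We consider the diffusion on $\R^d$ generated by $\rho^{-1}\dv(a\nabla\,\cdot\,)+b\cdot\nabla$. The drift $b$ is bounded and measurable. The coefficients $a$ and $\rho$ are uniformly elliptic and H\"older continuous away from a porous set, across which they may jump. This interface may have edges, corners and junctions, or be fractal, and the jumps need not be small. We first construct a nonnegative unbiased estimator of the transition density which obeys a Gaussian upper bound almost surely. We then show that the process can be sampled at any finite set of times with no weak error, at finite expected cost. The algorithm only uses point values of the coefficients and of an approximate distance to the interface.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $(X_t)_{t\ge0}$ be the diffusion process on $\R^d$, $d\geq1$, with generator
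\begin{equation}\label{generator}
\mathcal{L}=\rho^{-1}\dv(a\nabla\,\cdot\,)+b\cdot\nabla .
\end{equation}
The matrix $a$ is uniformly elliptic, the function $\rho$ is bounded above and below, and $b$ is bounded and measurable. Both $a$ and $\rho$ are H\"older continuous away from a closed set $\Sigma$, the interface, and may jump across it. This is the usual model for transport in a composite medium. When $\Sigma$ is a smooth hypersurface, the jump of $a$ acts on $X$ through a local time on $\Sigma$. In particular, if $d=1$, $\alpha\in(0,1)$, $a=\alpha\one_{[0,\infty)}+(1-\alpha)\one_{(-\infty,0)}$ and $\rho=2a/\sigma^2$, then $X$ is the skew diffusion
\begin{equation}\label{skew}
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+(2\alpha-1)L^0_t(X).
\end{equation}

Frikha \cite{Fr} studies an Euler-type scheme of step $\Delta$ for \eqref{skew}, with $\sigma^2$ H\"older continuous of exponent $\eta$, and bounds the error on the transition densities by $\Delta^{\eta/2}$ times a Gaussian kernel. Two questions lie behind estimates of this kind. How small can the weak error be made at finite cost? And what can be done in higher dimension, where the interfaces between materials have edges, corners and junctions? We prove that the weak error can be made equal to zero at finite expected cost, in every dimension and for every porous interface.

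In dimension one, other approximation schemes are due to Lejay and Martinez \cite{LeM} and to Martinez and Talay \cite{MT}. The exact algorithm of Beskos and Roberts \cite{BR} was extended to \eqref{skew}, with $\sigma=1$ and a piecewise smooth drift, by \'Etor\'e and Martinez \cite{EM1}, and to drifts with several jumps by Dereudre, Mazzonetto and Roelly \cite{DMR}.

In higher dimension much less is known; see the survey \cite{RTW}. The schemes of Bossy, Champagnat, Maire and Talay \cite{BCMT}, Lejay and Maire \cite{LMa} and \'Etor\'e and Martinez \cite{EM2} are designed for regular interfaces and have a bias. The Markov chains of Stroock and Zheng \cite{SZ} apply to measurable coefficients, and are also approximations.

Exact simulation in higher dimension is recent even without an interface. The first general algorithm, by Blanchet and Zhang \cite{BZ}, needs smooth coefficients and has infinite expected running time. Blanchet, Jin and Liu \cite{BJL} obtained finite expected cost for uniformly elliptic diffusions, and for their bridges, when the coefficients are bounded with bounded continuous derivatives. Their theorem is the closest to ours. For H\"older coefficients, Bally and Kohatsu-Higa \cite{BK} had turned the parametrix series into an unbiased estimator with signed weights. We know of no exact algorithm for \eqref{generator} with $d\ge2$ and a general curved interface, even for piecewise constant coefficients.

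The parametrix method used in \cite{BK,Fr,KTZ} starts from an explicit kernel with frozen coefficients. At a general junction there is no such kernel, and near a fractal interface the medium does not become simpler under magnification. We use instead approximate solutions of local problems, taken from a finite list. Their error is written as a signed mixture of increments of the unknown density at other scales, and each of these increments is treated in the same way. The main point is to find a computable weight for which this recursion is a contraction. The weight has to follow the singularities of the gradient of the density, whose location and strength are not known beforehand. We construct it as a product over scales.

Several ingredients are classical. The identity \eqref{identity} below is the one behind functional a posteriori error estimates \cite{Re}. Summing a Neumann series along a random path is the method of von Neumann and Ulam \cite{FL}. The trace argument in Lemma \ref{lem:osc} is the one used to bound the dimension of spaces of harmonic functions \cite{Li}. Bernoulli factories are already used in \cite{BZ} to remove the sign of a density estimator.

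Section \ref{sec:ass} contains the assumptions and the model of computation. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. The proofs of two analytic lemmas are deferred to Section \ref{sec:app}.

\subsection{Assumptions and notations}\label{sec:ass}
Fix $\lambda,L\geq1$ and $\eta\in(0,1]$. The functions $a,\rho,b$ are Borel and $\Sigma\subset\R^d$ is closed.
\begin{trivlist}
\item[\A{HE}] For every $x$, the matrix $a(x)$ is symmetric, $\lambda^{-1}I\le a(x)\le\lambda I$ and $\lambda^{-1}\le\rho(x)\le\lambda$.
\item[\A{HR}] One has $|b|\le L$. Whenever the segment $[x,y]$ does not meet $\Sigma$,
$$|a(x)-a(y)|+|\rho(x)-\rho(y)|\le L|x-y|^\eta .$$
\item[\A{HG}] For all $x\in\R^d$ and $0<r\le R\le1$, the set $\{y:|y-x|\le R,\ \dist(y,\Sigma)\le r\}$ has Lebesgue measure at most $L(r/R)^\eta R^d$.
\end{trivlist}
Assumption \A{HG} holds, for some $L$ and $\eta$, as soon as $\Sigma$ is porous, which means that every ball of radius $R\le 1$ contains a ball of radius comparable to $R$ that misses $\Sigma$; see \cite{Lu}. Examples are finite unions of Lipschitz graphs or of boundaries of bounded Lipschitz domains, the faces of a periodic polyhedral tiling, and the von Koch curve.

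An algorithm works with real numbers. Each of the following has unit cost: an arithmetic operation, a comparison, an evaluation of $\exp$, $\log$ or the integer part, a uniform or Gaussian random draw, and an evaluation at one point of $a$, $\rho$, $b$ or $\mathfrak d$. Here $\mathfrak d$ is any Borel function such that
$$L^{-1}\min\{1,\dist(x,\Sigma)\}\le\mathfrak d(x)\le\dist(x,\Sigma).$$
We call $(a,\rho,b,\Sigma,\mathfrak d)$ a \emph{medium}. An algorithm may store finitely many constants, which do not depend on the medium. For $x_*\in\R^d$ and $0<\ell\le1$, the \emph{magnified} medium has coefficients $a(x_*+\ell\,\cdot)$, $\rho(x_*+\ell\,\cdot)$, $\ell b(x_*+\ell\,\cdot)$, with $\Sigma$ and $\mathfrak d$ rescaled accordingly. It satisfies the same assumptions with the same constants.

A constant is \emph{structural} if it depends only on $d,\lambda,L,\eta$. The letter $C$ denotes a constant which may also depend on the parameters fixed before it appears, but never on the medium or on the points considered. We write $g_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$. For $z=(t,x)\in\R^{1+d}$ we set $\|z\|=\max\{|t|^{1/2},|x|_\infty\}$. The open balls of this distance are $B(z,r)$, and $B_r=B(0,r)$. The pairing $\langle\cdot,\cdot\rangle$, the norms $\|\cdot\|_q$, the volume $|\cdot|$ and the mean value $\avg$ refer to Lebesgue measure on $\R^{1+d}$, while $\nabla$ and $\dv$ act on $x$. Finally,
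$$\cP v=\rho\,\partial_tv-\dv(a\nabla v),\qquad \cP^*v=-\rho\,\partial_tv-\dv(a\nabla v).$$
Equations are understood in the weak sense, with $v,\nabla v\in L^2_{\rm loc}$. A solution of $\cP v=0$ is called \emph{caloric}.

\section{Main results}\label{sec:main}
We first recall what is known about the process. Under \A{HE}, and for $|b|\le L$, the operator \eqref{generator} generates a conservative Markov process with continuous paths. It has a transition density $p(t,x,y)$ such that $p(t,x,y)/\rho(y)$ is continuous for $t>0$, and there is a structural constant $C$ such that
\begin{equation}\label{aronson}
C^{-1}g_{t/C}(y-x)\le p(t,x,y)\le C g_{Ct}(y-x),\qquad 0<t\le2 .
\end{equation}
If $b=0$, this holds for all $t>0$. We refer to \cite{Ar} for $\rho=1$ and to \cite{PE,SC} for the weight $\rho$.

Our first result says that the ratio between the unknown density and a Gaussian kernel is the parameter of a coin that can be tossed.

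\begin{thm}[Nonnegative unbiased estimation of the density]\label{thm:density}
Assume \A{HE}, \A{HR} and \A{HG}. There is a structural constant $c$ with the following property. For every $\varepsilon>0$ there are constants $C_\varepsilon,C'_\varepsilon$ and an algorithm, depending only on $d,\lambda,L,\eta,\varepsilon$, which for any $t\in(0,1]$ and $x,y\in\R^d$ returns a random variable $I\in\{0,1\}$ such that
$$p(t,x,y)=C_\varepsilon\, g_{ct}(y-x)\,\E[I].$$
Its expected cost is at most $C'_\varepsilon\exp(\varepsilon|y-x|^2/t)$.
\end{thm}

Since $c$ does not depend on $\varepsilon$, the cost can be made integrable against $g_{ct}$. A Gaussian step followed by an acceptance test then has exactly the right law.

\begin{thm}[Exact simulation]\label{thm:exact}
Assume \A{HE}, \A{HR} and \A{HG}. There are a constant $C$ and an algorithm, depending only on $d,\lambda,L,\eta$, which for any $x\in\R^d$ and $0<t_1<\dots<t_k=T$ returns a random vector with the law of $(X_{t_1},\dots,X_{t_k})$ given $X_0=x$. Its expected cost is at most $C(k+T)$.

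For every $y\in\R^d$, the law of this vector given $X_0=x$ and $X_T=y$ can also be sampled exactly at finite expected cost.
\end{thm}

\begin{rem}
The starting point is arbitrary and may be a corner or a junction of $\Sigma$. The ellipticity ratio is also arbitrary. For $d=1$ the theorem covers \eqref{skew} under the assumptions of \cite{Fr}. In every dimension, for any Borel function $f$ with $|f|\le1$, it allows one to compute $\E[f(X_T)]$ with root mean square error $\epsilon$ at expected cost $C(1+T)\epsilon^{-2}$.
\end{rem}

\begin{rem}
The constants produced by the proof are very large, and we do not claim that the algorithm is practical as it stands. We treat neither time-dependent coefficients, which are allowed in \cite{BJL}, nor arbitrary measurable matrices $a$.
\end{rem}

\section{Proofs of Theorems \ref{thm:density} and \ref{thm:exact}}\label{sec:proofs}
Besides \eqref{aronson}, we use three known results. The first two only require \A{HE}.
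\begin{trivlist}
\item[\A{R1}] (De Giorgi, Nash, Moser and Caccioppoli estimates; see \cite[Ch.~III]{LSU}, and \cite{PE,SC} for the weight $\rho$.) There is a structural $\mu\in(0,1)$ such that, if $\tau>1$ and $\cP v=\dv k$ in $B(z,\tau r)$, then
$$\sup_{B(z,r)}|v|+r^\mu[v]_{\mu}+r\Big(\avg_{B(z,r)}|\nabla v|^2\Big)^{1/2}\le C_\tau\Big\{\Big(\avg_{B(z,\tau r)}v^2\Big)^{1/2}+r\sup_{B(z,\tau r)}|k|\Big\}.$$
Here $[v]_\mu$ is the H\"older seminorm on $B(z,r)$ for the distance $\|\cdot\|$. The same holds for $\cP^*$.
\item[\A{R2}] (Meyers \cite{Me}.) There is a structural $q>2$ such that every $\psi\in H^1(\R^d)$ supported in $[-N,N]^d$ satisfies $\|\nabla\psi\|_{L^q(\R^d)}\le C_N\|\dv(a\nabla\psi)\|_{L^2(\R^d)}$.
\item[\A{R3}] (Huber \cite{Hu}.) Let $K>1$ and $\epsilon\in(0,1)$ be given. From independent coins of unknown mean $\pi\le(1-\epsilon)/K$ one can produce a coin of mean $K\pi$. The expected number of tosses and of other operations is at most a universal constant times $K/\epsilon$.
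\end{trivlist}

Fix a starting point $x_0$ and let $z_0=(0,x_0)$. Put $u(t,x)=p(t,x_0,x)/\rho(x)$ for $t>0$ and $u(t,x)=0$ for $t\le0$. Away from $z_0$, the function $u$ is continuous and $\nabla u$ is locally square integrable. The forward equation says that
\begin{equation}\label{weak}
-\langle\rho\,\partial_t\phi,u\rangle+\langle a\nabla\phi,\nabla u\rangle=\phi(z_0)+\langle\rho\, b\cdot\nabla\phi,u\rangle
\end{equation}
for every $\phi\in C^1_c(\R^{1+d})$ which is constant near $z_0$.

We first derive from \eqref{weak} a bounded unbiased estimator of $u$, which may be negative. We then remove its sign.

\subsection{Local approximate solutions}
Let $M\ge64$ be an integer, to be fixed later, and $\ell_j=M^{-j}$. A \emph{cell} of level $j\ge0$ is a set
$$Q=z_Q+[0,\ell_j^2)\times[0,\ell_j)^d,\qquad z_Q=(t_Q,x_Q)\in\ell_j^2\Z\times\ell_j\Z^d .$$
It has $M^{d+2}$ children of level $j+1$. The \emph{coordinates of $Q$} are given by $z=z_Q+(\ell_j^2\tilde t,\ell_j\tilde x)$. In these coordinates $Q$ is the unit cell, all levels are lowered by $j$ and the medium is magnified. We keep the same letters for the transformed points and functions.

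We say that $Q$ \emph{touches} $\Sigma$ if its closure meets $\R\times\Sigma$, and that $Q$ is \emph{marked} if $\mathfrak d(x_Q)\le\sqrt d\,\ell_j$. A cell that touches $\Sigma$ is marked, and so are its ancestors. By \A{HG},
\begin{equation}\label{marked}
\text{among the $k$-th generation descendants of a cell, a fraction at most $C_0M^{-k\eta}$ is marked.}
\end{equation}
Here and below $C_0\geq 1$ is a large enough structural constant. It does not depend on $M$.

For a cell $Q$ of level at least $1$ we set, in the coordinates of $Q$,
$$\omega(Q)=\sup\Big\{\osc_{\overline B_5}v\ :\ v\text{ caloric in }B_{3M},\ \avg_{B_{3M}}v^2\le1\Big\}.$$
For smooth coefficients $\omega(Q)$ is of order $1/M$. Near a corner it may be much larger. The next lemma says that it is always of order $1/M$ in quadratic mean.

\begin{lem}\label{lem:osc}
One has $\omega(Q)\le C_0M^{-\mu}$. The mean of $\omega^2$ over the children of any cell is at most $C_0M^{-2}$.
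\end{lem}

For integers $N$ and $n$, an \emph{$(N,n)$-pair} consists of a function $\phi$ and an $\R^d$-valued field $J$ on $\R^{1+d}$, both of class $C^2$,piecewise polynomial on a rectangular grid and supported in $B_N$, with $C^2$ norms at most $\ell_n^{-\eta/4}$. Let $f$ be supported in $\overline B_N$ and constant on the cells of level $n$. We think of $\phi$ as an approximate solution of $\cP^*\phi=f$ and of $J$ as its flux. The two residuals are
$$h=f+\rho\,\partial_t\phi+\dv J,\qquad F=J-a\nabla\phi .$$
Suppose that we work in the coordinates of a cell of level $j$, and that near $z_0$ the function $\phi$ is constant and $f$, $J$ vanish. Since $\langle\dv J,u\rangle=-\langle J,\nabla u\rangle$, equation \eqref{weak} becomes
\begin{equation}\label{identity}
\langle f,u\rangle=\ell_j^{-d}\phi(z_0)+\langle h,u\rangle+\langle F,\nabla u\rangle+\langle\rho\, b\cdot\nabla\phi,u\rangle .
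\end{equation}
The drift in \eqref{identity} is the magnified one, and so carries a factor $\ell_j$.

The residuals can be bounded from finitely many evaluations. By \A{HE} and \A{HR}, on a cell $R$ of level $k\ge n$,
\begin{equation}\label{oscres}
\osc_R h+\osc_R F\le C_0\,\ell_n^{-\eta/4}\big(\one_{\{R\text{ touches }\Sigma\}}+\ell_k^\eta\big).
\end{equation}
Let $\bar h$ be the function equal to
$$\bar h_R=|h(z_R)|+C_0\,\ell_n^{-\eta/4}\big(\one_{\{R\text{ marked}\}}+\ell_n^\eta\big)$$
on each cell $R\subset\overline B_N$ of level $n$, and to $0$ elsewhere. Define $\bar F$ from $F$ in the same way. By \eqref{marked} and \eqref{oscres},
\begin{equation}\label{bars}
|h|\le\bar h,\qquad |F|\le\bar F,\qquad \big\|\bar h-|h|\big\|_2+\big\|\bar F-|F|\big\|_2\le C_N\,\ell_n^{\eta/4}.
\end{equation}

Good pairs can be found in finite lists that do not depend on the medium.

\begin{lem}\label{lem:lists}
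There is a structural $s\in(0,\eta/8]$ such that the following holds for all $M\ge 64$ and $m\ge1$.

\emph{(a)} For every large $n$ there is a finite list of $(3M+1,n)$-pairs with this property. Take any medium and any cell $Q$ of level at least $1$, and work in the coordinates of $Q$. If $R,R'\subset\overline B_5$ are cells of level $m$ and $f=|R|^{-1}(\one_{R'}-\one_R)$, then some pair of the list satisfies
$$\|\bar F\|_2\le\ell_n^s,\qquad\|\bar h\|_1\le\omega(Q)+1/M .$$

\emph{(b)} Let $\Lambda\ge1$, $\kappa\ge C_0\Lambda^2$ and $\epsilon_0>0$. There is $N$ such that, for every large $n$, there is a finite list of $(N,n)$-pairs with this property. Take any medium, any cell $R_0$ of level $m$ in the unit cell, $f=|R_0|^{-1}\one_{R_0}$, and any $z_0=(t_0,x_0)$ with $\|z_0\|\ge15$ and $t_0<1$. Then for some pair of the list, $\phi$ is constant and $J=0$ on $B(z_0,2/N)$, and
$$\|\bar F\|_2\le\ell_n^s,\qquad\sum_R|R|\,\bar h_R\,\varpi(z_R)\le\epsilon_0,\qquad\text{where }\ \varpi(z)=e^{\kappa t+\Lambda|x|}\big(1+\|z-z_0\|^{-d}\big).$$
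The sum runs over the cells $R\subset\overline B_N$ of level $n$ that do not meet $B(z_0,1/N)$.
\end{lem}

Lemmas \ref{lem:osc} and \ref{lem:lists} are proved in Section \ref{sec:app}. For each pair of a list, one can compute $\|\bar F\|_2$ and $\|\bar h\|_1$, and check the conditions in (b), at bounded cost.

\subsection{A random expansion of the density}

\begin{prop}\label{prop:signed}
For every $\Lambda\ge1$ there are $b_0>0$, $C$ and an algorithm with the following property. If $\sup|b|\le b_0$, then for any $x_0,y\in\R^d$ it returns, at expected cost at most $C$, a random variable $Y$ such that
$$\E[Y]=p(1,x_0,y),\qquad|Y|\le Ce^{-\Lambda|y-x_0|}.$$
\end{prop}

\begin{proof}
By \eqref{aronson} and the Chapman--Kolmogorov equation, $p(t,x_0,x)\le C^{1+t}g_{Ct}(x-x_0)$ for all $t>0$. We can therefore fix $\kappa\ge C_0\Lambda^2$ such that
\begin{equation}\label{uupper}
0\le u(z)\le C\|z-z_0\|^{-d}e^{\kappa t-\Lambda|x-x_0|},\qquad z=(t,x)\ne z_0 .
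\end{equation}
The other parameters are fixed in the order $M$, $m$, $n$, $A$, $m'$, $\epsilon_0$, $n'$, $b_0$.

\step{Step 1: States and weights}

Take the list of Lemma \ref{lem:lists}(a), with parameters $m\le n$. Given $Q$ and $f$ as in that statement, we \emph{select}, among the pairs with $\|\bar F\|_2\le\ell_n^s$, the first one that minimizes $\|\bar h\|_1$. Let $\gamma(Q)=1+M\max_f\|\bar h\|_1$, the maximum being over the finitely many functions $f$. Then $\gamma(Q)$ is computable at bounded cost, and
$$1\le\gamma(Q)\le2+M\omega(Q).$$
For $j\ge1$, $z\in\R^{1+d}$ and $Q$ of level $j$, define
$$\beta_j(z)=\frac{20}M\sum_{Q'}\gamma(Q')\min\Big\{1,\Big(2-\frac{\|z-z_{Q'}\|}{\ell_j}\Big)_+\Big\},\qquad\Gamma(Q)=20\sum_{Q':\,\|z_{Q'}-z_Q\|\le3\ell_j}\gamma(Q'),$$
where $Q'$ runs over the cells of level $j$. The number of nonzero terms in each sum is bounded in terms of $d$. By Lemma \ref{lem:osc}, there is a structural constant $C_1\ge C_0$, independent of $M,m,n$, such that $\Gamma\le C_1M^{1-\mu}$ and
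\begin{equation}\label{Gamma}
\text{the mean of $\Gamma^2$ over the children of any cell is at most $C_1^2$.}
\end{equation}
We now fix $M$ such that $M^s\ge4C_1$ and $M^\mu\ge2C_1$. For $z\in Q$ we then have
\begin{equation}\label{beta}
\frac{20}M\le\frac{20\,\gamma(Q)}M\le\beta_j(z)\le\frac{\Gamma(Q)}M\le\frac12 .
\end{equation}

For $z=(t,x)\ne z_0$, let $j_0(z)$ be the least $j\ge0$ such that $16\ell_j\le\|z-z_0\|$. With a constant $A\ge1$, set
$$\Omega(z)=\ell_{j_0(z)}^{-d}\,e^{\kappa t-\Lambda|x-x_0|},\qquad\Pi_j(z)=\prod_{i=1}^j\beta_i(z),\qquad w_j(z)=A\,\Omega(z)\frac{\Pi_j(z)}{\Pi_{j_0(z)}(z)} .$$
By \eqref{uupper} and \eqref{beta},
\begin{equation}\label{simple}
u\le C\Omega,\qquad\ell_j\Omega(z)\le w_j(z)\quad\text{for }j\ge j_0(z).
\end{equation}

These weights vary slowly. Let $N\ge1$, and suppose that
\begin{equation}\label{near}
j\ge j_0(z),\qquad\|z'-z\|\le N\ell_j,\qquad\|z'-z_0\|\ge\ell_{j_0(z)}/N .
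\end{equation}
Then, with a constant $C_N$ independent of $m$, $n$ and $A$,
\begin{equation}\label{compare}
|j_0(z')-j_0(z)|\le C_N,\qquad\Omega(z')\le C_N\Omega(z),\qquad w_j(z')\le C_Nw_j(z).
\end{equation}
The first two bounds hold because $\min\{1,\|z'-z_0\|\}$ is comparable to $\ell_{j_0(z)}$. For the third one, note that $\log\beta_i$ is $C/\ell_i$-Lipschitz by \eqref{beta}. Summing a geometric series gives $|\log\Pi_i(z')-\log\Pi_i(z)|\le CN$ for all $i\le j$. Replacing $j_0(z)$ by $j_0(z')$ only changes a bounded number of factors, all in $[20/M,1/2]$.

The algorithm moves between two kinds of \emph{states} $\xi$, each with a level, a value $u(\xi)$ and a weight $w(\xi)$.
\begin{itemize}
\item A \emph{point} $\xi=z\ne z_0$ has level $j_0(z)$, value $u(z)$ and weight $\Omega(z)$.
\item A \emph{dipole} $\xi=(j,z,z')$, where $z\neq z_0$, $j\ge j_0(z)$ and $\|z'-z\|\le4\ell_j$, has level $j$, value $u(z')-u(z)$ and weight $w_j(z)$.
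\end{itemize}
The weight of a state of level $j$ is computable at cost $C(1+j)$.

\step{Step 2: The weights dominate the values}

Let $(j,z,z')$ be a dipole with $j>j_0(z)$, and work in the coordinates of the cell $Q$ of level $j$ containing $z$. Let $R\ni z$ and $R'\ni z'$ be cells of level $m$; they lie in $\overline B_5$. Take $f=|R|^{-1}(\one_{R'}-\one_R)$ and the selected pair. It is supported in $B_{3M+1}\subset B(z,3M+2)$, whereas $\|z-z_0\|\ge16M$. Since $\rho$ does not depend on time, $h$ has integral zero. Hence \eqref{identity} gives
\begin{equation}\label{dipole}
\begin{split}
u(z')-u(z)={}&\Big(u(z')-\avg_{R'}u\Big)-\Big(u(z)-\avg_Ru\Big)\\
&+\langle h,u-u(z)\rangle+\langle F,\nabla u\rangle+\langle\rho\, b\cdot\nabla\phi,u\rangle .
\end{split}
\end{equation}
By \eqref{beta} and the definition of $\gamma$,
\begin{equation}\label{up}
\|\bar h\|_1\le\beta_j(z)/20 .
\end{equation}

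Fix $z$ and let $O_j$ be the supremum of $|u(z')-u(z)|$ over all dipoles $(j,z,z')$. In $B(z,4M)$ we have $|u-u(z)|\le O_{j-1}$ and $\cP(u-u(z))=-\dv(\rho\, bu)$. Moreover $|\rho\, bu|\le C\ell_j\Omega(z)$ there, by \eqref{simple} and \eqref{compare}. We estimate the first, second and fourth terms of \eqref{dipole} by \A{R1}, and obtain
$$O_j\le\Big(\frac{\beta_j(z)}{20}+C\ell_m^\mu+C\ell_n^s\Big)O_{j-1}+C_n\,\ell_j\Omega(z),$$
with $C$ independent of $m$ and $n$. We require that $C\ell_m^\mu+C\ell_n^s\le1/M$. By \eqref{beta} and \eqref{simple},
$$\frac{O_j}{w_j(z)}\le\frac12\,\frac{O_{j-1}}{w_{j-1}(z)}+C_n .$$
Since $O_{j_0(z)}\le C\Omega(z)$, we conclude that
\begin{equation}\label{apriori}
\sup_\xi|u(\xi)|/w(\xi)<\infty .
\end{equation}

\step{Step 3: Sampling the flux residual}

A \emph{sampler} for a real number $V$ is a procedure which draws a coefficient $\theta\in\R$ and a state $\xi'$ such that $V=\E[\theta\,u(\xi')]$. Its \emph{size} is the essential supremum of $|\theta|\,w(\xi')$. When $\theta=0$, we leave the current state unchanged.

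Let $j\ge j_0(z)$ and work in the coordinates of the cell of level $j$ containing $z$. Consider an $(N,\nu)$-pair such that $\|\bar F\|_2\le\ell_\nu^s$. Suppose that $F$ vanishes outside a union $E\subset\overline B_N$ of cells of level $\nu$, whose points satisfy \eqref{near} with $N+1$ in place of $N$. We claim that, if $\nu$ is large in terms of $N$, then
\begin{equation}\label{flux}
\langle F,\nabla u\rangle\ \text{ has a sampler of size at most }\ C_N4^{-\nu}w_j(z),
\end{equation}
where $C_N$ does not depend on $\nu,m,n,A$.

For a cell $R\subset\overline B_N$ of level $k\ge\nu$, with parent $\hat R$, set $c_R=F(z_R)$ if $k=\nu$ and $c_R=F(z_R)-F(z_{\hat R})$ if $k>\nu$. This vector vanishes unless $R\subset E$. By \eqref{marked} and \eqref{oscres}, $F=\sum_{k\ge\nu}\sum_Rc_R\one_R$ in $L^2$. If $Z$ is uniform on the face $\{x_i=(x_R)_i\}$ of $R\subset E$, and $e_i$ is the $i$-th spatial unit vector, then
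$$\int_R\partial_iu=|R|\,\ell_k^{-1}\,\E\big[u(Z+\ell_ke_i)-u(Z)\big].$$
We draw $k\ge\nu$ with probability $2^{\nu-k-1}$, then a cell $R$ of level $k$ with a probability $\pi_k(R)$ defined below, then $i$ uniformly in $\{1,\dots,d\}$, and then $Z$. We return
$$\theta=\frac{d\,2^{k+1-\nu}\,(c_R)_i\,|R|}{\ell_k\,\pi_k(R)},\qquad\xi'=(j+k,Z,Z+\ell_ke_i).$$
For large $\nu$ this is a dipole, by \eqref{compare}. Let $W(R)\geq1$ be the product of $\Gamma$ over the cells of levels $1,\dots,k$ that contain $R$. By \eqref{beta} and \eqref{compare}, $w(\xi')\le C_N\ell_kW(R)w_j(z)$. So \eqref{flux} follows once we have
\begin{equation}\label{pik}
|c_R|\,|R|\,W(R)\le C_N4^{-k}\pi_k(R).
\end{equation}

For $k=\nu$, we list all the cells and take $\pi_\nu$ proportional to the left side of \eqref{pik}, or uniform if it vanishes identically. By \eqref{Gamma}, $\sum_R|R|W(R)^2\le|B_N|C_1^{2\nu}$. By the Cauchy--Schwarz inequality, the total mass is at most $|B_N|^{1/2}C_1^\nu\ell_\nu^s\le|B_N|^{1/2}4^{-\nu}$.

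For $k>\nu$, listing all the cells would be too expensive. We choose a cell of level $0$ in $\overline B_N$ uniformly, and descend $k$ generations by one of two rules, each used with probability $1/2$.

The first rule chooses each child with probability proportional to $\Gamma^2$. By \eqref{Gamma}, it reaches $R$ with probability
$$\pi'(R)\ge|B_N|^{-1}|R|\,W(R)^2C_1^{-2k}.$$
The second rule chooses uniformly among the marked children during $k-1$ generations, or among all children when none is marked, and ends with a uniform child. If $\hat R$ touches $\Sigma$, then by \eqref{marked} it reaches $R$ with probability
$$\pi''(R)\ge|B_N|^{-1}|R|\,(M^\eta/C_1)^{k-1}.$$
We have $\pi_k=(\pi'+\pi'')/2$. We use $\pi_k\ge\sqrt{\pi'\pi''}$ when $\hat R$ touches $\Sigma$, and $\pi_k\ge\pi'/2$, $W\ge1$ otherwise. This gives
$$|R|\,W(R)\big(\one_{\{\hat R\text{ touches }\Sigma\}}+\ell_{k-1}^\eta\big)\le C_N\big(C_1^2M^{-\eta/2}\big)^k\pi_k(R).$$
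Now apply \eqref{oscres} to $\hat R$. Since $\ell_\nu^{-\eta/4}\le M^{k\eta/4}$ and $M^{\eta/4}\ge M^{2s}\ge16C_1^2$, we obtain \eqref{pik}. Drawing $R$ and computing $\pi_k(R)$ cost at most a constant times $k$.

\step{Step 4: One transition}

We show that every state $\xi$ has a computable \emph{score} $S(\xi)$, with $|S(\xi)|\le Cw(\xi)$, such that
\begin{equation}\label{transition}
u(\xi)-S(\xi)\ \text{ has a sampler of size at most }\ w(\xi)/4 .
\end{equation}
It is enough to write $u(\xi)-S(\xi)$ as a sum of at most five terms with samplers of size at most $w(\xi)/20$. One then picks a term uniformly and multiplies its coefficient by the number of terms.

\emph{Dipoles with $j>j_0(z)$.} We take $S=0$ and use \eqref{dipole}.
\begin{itemize}
\item The first two terms are, up to sign, the mean values of the dipoles $(j+m,z',Z)$ and $(j+m,z,Z)$, with $Z$ uniform in $R'$ and in $R$ respectively. By \eqref{beta} and \eqref{compare}, the sizes are at most $C2^{-m}w_j(z)$.
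\item For the third term, we draw $Z$ with density $\bar h/\|\bar h\|_1$ and return $\theta=\|\bar h\|_1h(Z)/\bar h(Z)$ and the dipole $(j-1,z,Z)$. By \eqref{up}, the size is at most $\beta_j(z)w_{j-1}(z)/20=w_j(z)/20$.
\item The fourth term has size at most $C4^{-n}w_j(z)$, by \eqref{flux}.
\item For the last term we use a point $Z$ drawn uniformly in $B_{3M+1}$. The size is at most $C_nb_0\ell_j\Omega(z)\le C_nb_0w_j(z)$.
\end{itemize}
The constants $C$ do not depend on $m,n,A$. We fix $m$, and then $n$, large enough for these bounds and for Steps 1 to 3. The last term is small enough if $b_0$ is small.

\emph{Dipoles with $j=j_0(z)$.} We take $S=0$ and treat $u(z')$ and $-u(z)$ as two terms. Both points have weight at most $C\Omega(z)=Cw_j(z)/A$, and we fix $A\ge20C$.

\emph{Points.} If $z=(t,x)$ with $t\le0$, then $u(z)=0$ and we take $S=\theta=0$. Otherwise let $j=j_0(z)$, and work in the coordinates of the cell of level $j$ containing $z$. In these coordinates $z_0=(t_0,x_0)$ satisfies $\|z_0\|\ge15$ and $t_0<1$. For every $Z=(t',x')$ with $t'>t_0$,
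\begin{equation}\label{varpi}
\Omega(Z)\le C_2\,\varpi(Z)\,\Omega(z).
\end{equation}
Indeed, $\ell_j/\ell_{j_0(Z)}\le\max\{1,16M/\|Z-z_0\|\}$, and the ratio of the exponential factors is at most $Ce^{\kappa\ell_j^2t'+\Lambda|x'|}$. This proves \eqref{varpi} if $j=0$. If $j\ge1$, then $\|z-z_0\|<16M$, so that $t'>-(16M)^2$ and $\ell_j^2t'\le t'+(16M)^2$.

Fix $m'$ such that $A2^{-m'}\le1/20$, and $\epsilon_0=1/(40C_2)$. Let $R_0$ be the cell of level $m'$ containing $z$. We apply Lemma \ref{lem:lists}(b) with parameters $m'$ and $n'$, and take the first pair of the list that satisfies its conclusion. Let $E$ be the union of the cells that appear in the sum there. For large $n'$, the functions $h$, $F$ and $\nabla\phi$ vanish outside $E$, and $\varpi\le2\varpi(z_R)$ on each of these cells $R$.

We set $S(z)=\ell_j^{-d}\phi(z_0)$. This vanishes unless $z_0\in B_N$, so $|S(z)|\le C\Omega(z)$. By \eqref{identity},
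$$u(z)-S(z)=\Big(u(z)-\avg_{R_0}u\Big)+\langle h\one_{\{t>t_0\}},u\rangle+\langle F,\nabla u\rangle+\langle\rho\, b\cdot\nabla\phi,u\rangle .$$
\begin{itemize}
\item The first term is sampled with the dipole $(j+m',z,Z)$, with $Z$ uniform in $R_0$. The size is at most $A2^{-m'}\Omega(z)$.
\item For the second term, we draw a cell $R\subset E$ of level $n'$ with probability proportional to $|R|\bar h_R\varpi(z_R)$, and a uniform point $Z$ in $R$. The coefficient is $h\one_{\{t>t_0\}}$ divided by the density of $Z$, evaluated at $Z$. By \eqref{varpi}, the size is at most $2C_2\epsilon_0\Omega(z)$.
\item The third term has size at most $C_NA4^{-n'}\Omega(z)$, by \eqref{flux}.
\item For the last term we use a uniform point of $E$. The size is at most $C_{n'}b_0\Omega(z)$.
\end{itemize}
We fix $n'$ large, and finally $b_0$ small. This proves \eqref{transition}.

\step{Step 5: Summing the series}

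Start from the point $\xi_0=(1,y)$ and iterate the sampler \eqref{transition}. This produces $(\theta_1,\xi_1),(\theta_2,\xi_2),\dots$ with $|\theta_1\cdots\theta_k|\,w(\xi_k)\le4^{-k}w(\xi_0)$. By \eqref{apriori}, the remainder $\E[\theta_1\cdots\theta_ku(\xi_k)]$ tends to zero, so that
$$u(\xi_0)=\sum_{k\ge0}\E\big[\theta_1\cdots\theta_kS(\xi_k)\big].$$
Let $\mathcal N$ be an independent integer with $\Prob(\mathcal N\ge k)=2^{-k}$, and return
$$Y=\rho(y)\sum_{k=0}^{\mathcal N}2^k\theta_1\cdots\theta_kS(\xi_k).$$
Then $\E[Y]=p(1,x_0,y)$. Since $j_0(\xi_0)\le1$, we also have $|Y|\le Cw(\xi_0)\le Ce^{-\Lambda|y-x_0|}$.

A transition from a state of level $j$ has expected cost at most $C(1+j)$, and it raises the level by at most $C$ in expectation. The $k$-th transition therefore has expected cost at most $Ck$, and the total expected cost is at most $C+C\sum_kk2^{-k}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}
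The cost of removing the sign of an estimator is governed by its first absolute moment.

\begin{lem}\label{lem:sign}
Suppose that a random variable $Y\in[-1,1]$ can be sampled at expected cost at most $H\geq1$, and that $0<\E|Y|\le\Theta\,\E[Y]$ for a known $\Theta\ge2$. Then a coin of mean $\E[Y]$ can be sampled at expected cost at most $C\Theta H$, where $C$ is universal.
\end{lem}

\begin{proof}
Replace $Y$ by its sign with probability $|Y|$, and by $0$ otherwise. This changes neither $\E[Y]$ nor $r=\E|Y|$. By sampling until the result is not $0$, we obtain a coin of mean $\pi=\Prob(Y=-1)/r$ at expected cost at most $CH/r$. Since $2\pi=1-\E[Y]/r\le1-1/\Theta$, \A{R3} gives a coin of mean $1-2\pi=\E[Y]/r$ at expected cost at most $C\Theta H/r$. Now sample $Y$ once. Return $0$ if $Y=0$, and a toss of the last coin otherwise. The second case has probability $r$.
\end{proof}

When $|y-x|^2/t$ is bounded, Proposition \ref{prop:signed}, Lemma \ref{lem:sign} and \eqref{aronson} are enough. In the tails they only give $\Theta=\exp(C|y-x|^2/t)$ with a large $C$. We therefore cut the time interval into about $|y-x|^2/t$ pieces.

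For any medium, write $P^k(x,y)=p(k,x,y)$ and $P=P^1$, so that powers are compositions of kernels. By \eqref{aronson}, there is a structural $A_1\ge1$ such that $P(x,y)\le\frac12A_1e^{-2|x-y|}$. Hence $P^k\le A_1$ for all $k\ge1$. Set
$$A_2=A_1\int_{\R^d}e^{-|y|}\,dy,\qquad c=2(d+\log A_2).$$
Restrict the intermediate points in the Chapman--Kolmogorov equation to unit balls evenly spaced along $[x,y]$. With \eqref{aronson}, this gives a structural $A_3>0$ such that
\begin{equation}\label{chain}
P^k(x,y)\ge e^{-A_3k}\qquad\text{if }|x-y|\le ck .
\end{equation}
From now on, $n$ denotes a number of time steps.

\step{Step 1: Comparison with an earlier time}

We claim that, for a structural $A_4$,
\begin{equation}\label{backward}
P^{n+r}(x,y)\le\binom{n+r}rA_4^r\,P^n(x,y)\qquad\text{if }n\ge1,\ r\ge0,\ |x-y|\le cn .
\end{equation}
This is trivial for $r=0$. For $r\ge n/4$ it follows from $P^{n+r}\le A_1$ and \eqref{chain}.

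Let $1\le r<n/4$ and write $n+r=2k+i$ with $i\in\{0,1\}$, so that $r\le k\le n$. Choose $\epsilon_1\in(0,1)$ such that $2A_1\epsilon_1^{3/8}\le e^{-A_3}$. Split $P^2=K_1+K_2$, where $K_1=P^2\one_{\{|x-y|\le R_1\}}$. By \eqref{aronson}, we can choose a structural $R_1$ such that $K_2\le\epsilon_1$ and $\int K_2(x,y)\,dy\le\epsilon_1$. Also $K_1\le CP$ with a structural $C$.

Expand $P^{n+r}=(K_1+K_2)^kP^i$ into words. The words having $K_1$ at $r$ prescribed places add up to at most $C^rP^{r+2(k-r)+i}=C^rP^n$. So the words with at least $r$ letters $K_1$ contribute at most $\binom krC^rP^n$. Each other word has at least $k-r+1\ge3n/8$ letters $K_2$. Bounding its last letter by its supremum and integrating the others, we see that it is at most $A_1\epsilon_1^{3n/8}$. These words contribute at most $2^nA_1\epsilon_1^{3n/8}\le e^{-A_3n}\le P^n(x,y)$. This proves \eqref{backward}.

\step{Step 2: An almost nonnegative estimator for one time step}

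Given $\varepsilon>0$, fix $\Lambda\ge2$ so large that $\epsilon_2=e^{2A_3-\Lambda}$ satisfies $1-\sqrt{A_4\epsilon_2}\ge e^{-\varepsilon/8}$. Apply Proposition \ref{prop:signed} with $2\Lambda$ in place of $\Lambda$, and assume for now that $\sup|b|\le b_0$. Choose $R_2\ge1$ such that its estimator $Y$ of $P(x,y)$ satisfies $|Y|\le e^{-\Lambda|x-y|}$ when $|x-y|>R_2$. For such $x,y$ we put $\hat P(x,y)=Y$.

If $|x-y|\le R_2$, then $P(x,y)$ is bounded below by \eqref{aronson}, and Lemma \ref{lem:sign} gives a coin of mean $P(x,y)/C$. By \A{R3}, or by thinning, we turn it into a coin of mean $P(x,y)e^{2|x-y|}/A_1\le1/2$. We let $\hat P(x,y)$ be this coin multiplied by $A_1e^{-2|x-y|}$.

In both cases the expected cost is at most $C$, and
\begin{equation}\label{onestep}
\E[\hat P]=P,\qquad|\hat P(x,y)|\le A_1e^{-2|x-y|},\qquad\E|\hat P|\le\sum_{k\ge1}\epsilon_2^{k-1}P^k .
\end{equation}
The last bound is clear when $|x-y|\le R_2$. Otherwise $k-1<|x-y|\le k$ for some $k\ge2$, and \eqref{chain} gives $e^{-\Lambda|x-y|}\le e^{-\Lambda(k-1)+A_3k}P^k(x,y)\le\epsilon_2^{k-1}P^k(x,y)$.

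\step{Step 3: Many time steps}

Let $|x-y|\le cn$. Put $y_0=x$ and $y_n=y$. Draw independent increments $y_i-y_{i-1}$, $1\le i<n$, with the probability density $\varphi$ proportional to $e^{-|\cdot|}$. With conditionally independent factors, set
$$\hat P_n=\prod_{i=1}^n\hat P(y_{i-1},y_i)\Big/\prod_{i=1}^{n-1}\varphi(y_i-y_{i-1}).$$
By \eqref{onestep}, $\E[\hat P_n]=P^n(x,y)$ and $|\hat P_n|\le A_2^ne^{-|x-y|}$. By \eqref{onestep} and \eqref{backward},
\begin{align*}
\E|\hat P_n|&\le\sum_{r\ge0}\binom{n+r-1}r\epsilon_2^rP^{n+r}(x,y)\le P^n(x,y)\sum_{r\ge0}\binom{n+r}r^2(A_4\epsilon_2)^r\\
&\le P^n(x,y)\big(1-\sqrt{A_4\epsilon_2}\big)^{-2(n+1)}\le e^{\varepsilon n/2}P^n(x,y).
\end{align*}

Now take any medium, any $t\in(0,1]$ and $x,y\in\R^d$. Put $D=|y-x|/\sqrt t$ and
$$n=\big\lceil\max\{L^2/b_0^2,\ D^2/c^2\}\big\rceil .$$
Magnify the medium with $\ell=\sqrt{t/n}$. The new drift is bounded by $b_0$, and the new distance between the two points is $D\sqrt n\in[D^2/c,\,cn]$. Thus $\hat p=\ell^{-d}\hat P_n$ is an unbiased estimator of $p(t,x,y)$. Its expected cost is at most $Cn$, and $\E|\hat p|\le e^{\varepsilon n/2}\E[\hat p]$. Since $n^{d/2}A_2^n\le e^{cn/2}$ and $n\le C+D^2/c^2$,
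$$|\hat p|\le t^{-d/2}e^{cn/2}e^{-D^2/c}\le Ct^{-d/2}e^{-D^2/(2c)}=:C_\varepsilon g_{ct}(y-x).$$
Apply Lemma \ref{lem:sign} to $\hat p/(C_\varepsilon g_{ct}(y-x))$, with $\Theta=2e^{\varepsilon n/2}$. We obtain the required coin, at expected cost at most $Cne^{\varepsilon n/2}\le C'_\varepsilon e^{\varepsilon D^2}$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}
Fix $\varepsilon=1/(4c)$. Let $t\le1$ and $x\in\R^d$. Draw $y$ with density $g_{ct}(\cdot-x)$, toss the coin $I$ of Theorem \ref{thm:density}, and repeat until $I=1$. In each trial, $\Prob(I=1,\ y\in dy')=C_\varepsilon^{-1}p(t,x,y')\,dy'$. So the accepted point has density $p(t,x,\cdot)$, and the mean number of trials is $C_\varepsilon$. One trial has expected cost at most
$$C+C'_\varepsilon\int_{\R^d}g_{ct}(y)\,e^{|y|^2/(4ct)}\,dy=C+2^{d/2}C'_\varepsilon .$$
By Wald's identity, the total expected cost is bounded uniformly in $t$ and $x$. After adding at most $T$ times to the grid, we may assume that $t_i-t_{i-1}\le1$ for all $i$, where $t_0=0$. The first assertion then follows from the Markov property.

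For the second one, put $y_0=x$ and $y_k=y$. Draw $(y_1,\dots,y_{k-1})$ from the Gaussian density proportional to $\prod_ig_{c(t_i-t_{i-1})}(y_i-y_{i-1})$. Accept if the $k$ coins associated with $(t_i-t_{i-1},y_{i-1},y_i)$ all show $1$. The accepted vector has density proportional to $\prod_ip(t_i-t_{i-1},y_{i-1},y_i)$, as required. The acceptance probability is $C_\varepsilon^{-k}p(T,x,y)/g_{cT}(y-x)>0$. Each proposed increment is Gaussian with covariance at most $c(t_i-t_{i-1})I$, so one trial has finite expected cost. \qed

\section{Appendix: Proofs of the technical lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
The first bound is the H\"older estimate of \A{R1} with $r=M$ and $\tau=3$.

For the second one, work in the coordinates of the parent cell and let $\ell=1/M$. All constants below are structural. Let $Q$ be a child and let $v$ be caloric in $B_2$. We first check that
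\begin{equation}\label{poincare}
\Big(\osc_{\overline B(z_Q,5\ell)}v\Big)^2\le C\ell^2\avg_{B(z_Q,6\ell)}|\nabla v|^2 .
\end{equation}
Let $\chi\geq0$ be a standard bump function in the cube $\{|x-x_Q|_\infty<6\ell\}$, and set $\bar v(t)=\int v\rho\chi\,dx/\int\rho\chi\,dx$. The equation gives $\bar v'(t)=-\int a\nabla v\cdot\nabla\chi\,dx/\int\rho\chi\,dx$. So, over the time interval of $B(z_Q,6\ell)$, the function $\bar v$ varies by at most $C\ell\avg_{B(z_Q,6\ell)}|\nabla v|$. With the Poincar\'e inequality in $x$, this bounds $\avg_{B(z_Q,6\ell)}|v-\bar v(t_Q)|^2$ by the right side of \eqref{poincare}. Then \A{R1} gives \eqref{poincare}.

By \A{R1}, the caloric functions form a closed subspace of $L^2(B_2)$, on which the evaluation at any point of $B_{3/2}$ has norm at most $C$. If $(v_i)$ is an orthonormal basis of this subspace, we thus have $\sum_iv_i^2\le C$ on $B_{3/2}$. By \A{R1} again, the function $H=\sum_i|\nabla v_i|^2$ satisfies
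$$\int_{B_{5/4}}H\le C\sum_i\int_{B_{3/2}}v_i^2\le C .$$
A function $v$ as in the definition of $\omega(Q)$ is caloric in $B(z_Q,3)\supset B_2$, and $\|v\|_{L^2(B_2)}\le C$. Expanding it in the basis gives $|\nabla v|^2\le CH$ almost everywhere on $B_{5/4}$. Hence $\omega(Q)^2\le C\ell^2\avg_{B(z_Q,6\ell)}H$. These balls lie in $B_{5/4}$ and have bounded overlap, so the mean over $Q$ is at most $C\ell^2$.
\end{proof}

The proof of Lemma \ref{lem:lists} needs two preliminary results. The first one produces exact solutions with compact support.

\begin{lem}\label{lem:dual}
Let $O\subset\R^{1+d}$ be bounded and open. Let $k=k_0+\dv k_1$, where $k_0,k_1\in L^2$ have compact support in $O$. Assume that $|\langle k,v\rangle|\le K\|v\|_{L^2(O)}$ for every caloric $v\in L^2(O)$. Then there are functions $h_0$ and $\psi$, vanishing outside $\overline O$, such that $\|h_0\|_2\le K$, $\psi,\nabla\psi\in L^2$, and $\cP^*\psi=k-h_0$ in $\R^{1+d}$.
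\end{lem}

\begin{proof}
By the Riesz theorem, there is $h_0\in L^2(O)$ with $\|h_0\|_2\le K$ such that $\langle k-h_0,v\rangle=0$ for every caloric $v\in L^2(O)$. Extend $h_0$ by zero, and let $\psi$ be the finite energy solution of $\cP^*\psi=k-h_0$ which vanishes for large $t$. Let $\zeta\in C^\infty_c$ be supported outside $\overline O$, and let $v$ be the finite energy solution of $\cP v=\zeta$ which vanishes for large $-t$. It is caloric in $O$, so $\langle\psi,\zeta\rangle=\langle k-h_0,v\rangle=0$. Hence $\psi$ vanishes outside $\overline O$.
\end{proof}

The second one replaces exact solutions by pairs from a finite list. With $q$ as in \A{R2}, define $\bar q$, $q'$, $s$ and $\delta_n$ by
$$\bar q=4-\frac4q>2,\qquad\frac1{q'}=\frac12-\frac1{\bar q},\qquad s=\frac{\eta^2}{(8d+32)q'},\qquad\delta_n=\ell_n^{\eta/(4d+16)} .$$
Thus $\delta_n^{\eta/q'}=\ell_n^{2s}$ and $\delta_n^{-(d+4)}=\ell_n^{-\eta/4}$. Let $\zeta_n\geq0$ be a standard mollifier on $\R^{1+d}$ of Euclidean radius $\delta_n$.

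\begin{lem}\label{lem:approx}
Fix $M$, $m$, $N\ge2$ and $K$. For every large $n$ there is a finite list of $(N,n)$-pairs with the following property. Take any medium, and let $f,h_0,\phi_0$ vanish outside $\overline B_{N-1}$. Assume that $f$ is constant on the cells of level $m$, that $\|f\|_2+\|h_0\|_2\le K$, and that $\cP^*\phi_0=f-h_0$. Then some pair of the list satisfies
$$\|\bar F\|_2\le\ell_n^s,\qquad\big\|\bar h-|h_0*\zeta_n|\big\|_1\le\ell_n^s .$$
For this pair, if $\phi_0$ is constant on a ball $B(z,2r)$ with $r\ge2\sqrt{\delta_n}$, then $\phi$ is constant and $J=0$ on $B(z,r)$.
\end{lem}

\begin{proof}
The constants do not depend on $n$. The operator $-\rho^{-1}\dv(a\nabla\,\cdot\,)$ is self-adjoint and nonnegative on $L^2(\rho\,dx)$, so maximal $L^2$ regularity gives
$$\|\partial_t\phi_0\|_2+\|\dv(a\nabla\phi_0)\|_2+\sup_t\|\nabla\phi_0(t,\cdot)\|_{L^2(\R^d)}\le C .$$
By the Poincar\'e inequality, $\|\phi_0\|_2\le C$. By \A{R2}, $\nabla\phi_0$ is bounded in $L^2_tL^q_x$. Interpolation with the bound in $L^\infty_tL^2_x$ gives $\|\nabla\phi_0\|_{\bar q}\le C$.

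Put $\phi_1=\phi_0*\zeta_n$ and $J_1=(a\nabla\phi_0)*\zeta_n$. Their $C^2$ norms are at most $C\delta_n^{-(d+5)/2}$, which is less than $\frac12\ell_n^{-\eta/4}$ for large $n$. Let
$$o_n(x)=\sup_{|y-x|\le\delta_n}\big(|a(y)-a(x)|+|\rho(y)-\rho(x)|\big)\le C\one_{\{\dist(x,\Sigma)\le\delta_n\}}+L\delta_n^\eta .$$
By \A{HG}, $\|o_n\|_{L^{q'}(B_N)}\le C\delta_n^{\eta/q'}=C\ell_n^{2s}$. Mollifying the equation for $\phi_0$, we find that the residuals of $(\phi_1,J_1)$ are
\begin{align*}
F_1&=(a\nabla\phi_0)*\zeta_n-a\,(\nabla\phi_0*\zeta_n),\\
h_1&=h_0*\zeta_n+(f-f*\zeta_n)+\big\{\rho\,(\partial_t\phi_0*\zeta_n)-(\rho\,\partial_t\phi_0)*\zeta_n\big\}.
\end{align*}
Now $|F_1|\le o_n\,(|\nabla\phi_0|*\zeta_n)$, the term in braces is at most $o_n\,(|\partial_t\phi_0|*\zeta_n)$ in absolute value, and $\|f-f*\zeta_n\|_1\le C\delta_n$. By H\"older's inequality,
\begin{equation}\label{moll}
\|F_1\|_2+\|h_1-h_0*\zeta_n\|_1\le C\ell_n^{2s}.
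\end{equation}

For fixed $n$, all the pairs $(\phi_1,J_1)$ obtained in this way form a bounded subset of $C^3$. Take the partition of unity by tensor products of cubic B-splines on a uniform grid. Replace $(\phi_1,J_1)$ by the spline $(\phi,J)$ whose coefficients are its values at the nodes, rounded to the nearest multiple of a small number. If the mesh, and then the rounding unit, are small enough in terms of $n$, the error in $C^2$ is at most $\ell_n$, and the supports of the B-splines have diameter at most $\delta_n$.

Only finitely many splines occur, and they are $(N,n)$-pairs. The value of $(\phi,J)$ at a point only involves $\phi_0$ and $a\nabla\phi_0$ within Euclidean distance $2\delta_n$, which gives the last assertion. The two bounds follow from \eqref{moll} and \eqref{bars} for large $n$, since $2s\le\eta/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lists}]
(a) Let $O=B_{3M}$. By the definition of $\omega(Q)$, Lemma \ref{lem:dual} applies to $k=f$ with $K=\omega(Q)|O|^{-1/2}$. It gives $\phi_0$ and $h_0$ with $\cP^*\phi_0=f-h_0$ and $\|h_0\|_1\le\omega(Q)$. Lemma \ref{lem:approx} with $N=3M+1$ gives a pair with $\|\bar F\|_2\le\ell_n^s$ and $\|\bar h\|_1\le\omega(Q)+\ell_n^s$. This is enough for large $n$.

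(b) Let $v$ be the finite energy solution of $\cP^*v=f$ which vanishes for $t\ge1$. We shall cut it off at a large distance, and flatten it near $z_0$. Since $\|f\|_1=1$, the bound \eqref{aronson} for $b=0$ gives, with a structural $C$,
\begin{equation}\label{vbound}
0\le v(t,x)\le C\exp\Big(-\frac{|x|^2}{C(1+|t|)}\Big)\qquad\text{if }\|(t,x)\|\ge10 .
\end{equation}
As $\kappa\ge C_0\Lambda^2$ with $C_0$ large, it follows that
\begin{equation}\label{vweight}
v(t,x)\,e^{\kappa t+\Lambda|x|}\le Ce^{t-|x|}\qquad\text{if }t\le-100 .
\end{equation}

Let $N_0\ge100$. Choose $N_1\in\{N_0,N_0+20\}$ and $N_2\in\{N_0^2,N_0^2+20\}$ such that $|t_0+N_1|\ge10$ and $\big||x_0|_\infty-N_2\big|\ge10$. Let $\chi=\chi_1(t)\chi_2(x)$ be a standard cutoff function, with $\chi_1=1$ for $t\ge-N_1$, $\chi_1=0$ for $t\le-N_1-1$, $\chi_2=1$ for $|x|_\infty\le N_2$ and $\chi_2=0$ for $|x|_\infty\ge N_2+1$. On $B(z_0,1)$, the function $\chi$ is identically $0$ or identically $1$.

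Let $r<1/10$, and let $\chi_0$ be a standard cutoff function at the parabolic scale $r$, equal to $1$ on $B(z_0,3r)$ and to $0$ outside $B(z_0,4r)$. The function
$$\tilde\phi=\chi v-\chi(z_0)\,\chi_0\,(v-v(z_0))$$
has compact support and is constant on $B(z_0,3r)$. The product rule reads
$$\cP^*(\chi v)=\chi\cP^*v-\rho\, v\,\partial_t\chi-a\nabla v\cdot\nabla\chi-\dv(v\,a\nabla\chi).$$
Applying it to both terms of $\tilde\phi$, we obtain $\cP^*\tilde\phi=f-h_*+k^{\rm out}+k^{\rm in}$, where
$$h_*=\rho\, v\chi_1'\chi_2,\qquad k^{\rm out}=-a\nabla v\cdot\nabla\chi-\dv(v\,a\nabla\chi),\qquad k^{\rm in}=-\chi(z_0)\,\cP^*\big(\chi_0(v-v(z_0))\big).$$
The last two distributions have compact support in
$$O^{\rm out}=(-N_1-2,2)\times\{N_2-1<|x|_\infty<N_2+2\},\qquad O^{\rm in}=\{2r<\|z-z_0\|<5r\}$$
respectively. On both sets $\cP^*v=0$. Let $V$ be caloric on one of them. The gradient bound of \A{R1}, applied to $V$ and to $v$ or $v-v(z_0)$ on a covering by small balls, gives respectively
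\begin{align*}
|\langle k^{\rm out},V\rangle|&\le C\|v\|_{L^2(O^{\rm out})}\|V\|_{L^2(O^{\rm out})},\\
|\langle k^{\rm in},V\rangle|&\le C\chi(z_0)\,r^{-2}\|v-v(z_0)\|_{L^2(O^{\rm in})}\|V\|_{L^2(O^{\rm in})} .
\end{align*}
Let $(\psi^{\rm out},h^{\rm out})$ and $(\psi^{\rm in},h^{\rm in})$ be given by Lemma \ref{lem:dual}, and put
$$\phi_0=\tilde\phi-\psi^{\rm out}-\psi^{\rm in},\qquad h_0=h_*-h^{\rm out}-h^{\rm in}.$$
Then $\cP^*\phi_0=f-h_0$. On $B(z_0,2r)$, the function $\phi_0$ is constant and $h_0=0$.

We now estimate $\int|h_0|\varpi$. The functions $h_*$ and $h^{\rm out}$ vanish on $B(z_0,1)$. By \eqref{vweight}, $\int|h_*|\varpi\le Ce^{-N_0}$. By \eqref{vbound} and the Cauchy--Schwarz inequality,
$$\int|h^{\rm out}|\varpi\le C|O^{\rm out}|\,e^{CN_0^2}\,e^{-N_0^3/C}.$$
By \eqref{vbound} and \A{R1}, $|v-v(z_0)|\le Cr^\mu$ on $O^{\rm in}$, so $\|h^{\rm in}\|_1\le Cr^{d+\mu}$. If $h^{\rm in}\ne0$, then $\chi(z_0)=1$ and $\varpi\le C_{N_0}r^{-d}$ on $O^{\rm in}$. Hence $\int|h^{\rm in}|\varpi\le C_{N_0}r^\mu$. We fix $N_0$ large, and then $r$ small, so that $\int|h_0|\varpi\le\epsilon_0/8$. These choices depend neither on the medium nor on $z_0$, and $\|h_0\|_2\le C$.

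Finally choose $N\ge2/r$ such that $f,h_0,\phi_0$ always vanish outside $\overline B_{N-1}$, and apply Lemma \ref{lem:approx}. For large $n$, the resulting pair has $\|\bar F\|_2\le\ell_n^s$, and $\phi$ is constant and $J=0$ on $B(z_0,r)\supset B(z_0,2/N)$. On $\overline B_N\setminus B(z_0,1/N)$, the function $\log\varpi$ is bounded and uniformly continuous, uniformly in $z_0$. Therefore, for large $n$,
$$\sum_R|R|\,\bar h_R\,\varpi(z_R)\le4\int|h_0|\varpi+C\ell_n^s\le\epsilon_0 .$$
This proves (b).
\end{proof}

\end{document}
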